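# Impurity in a Luttinger liquid: exact orthogonality exponents for impurities of finite strength in a strongly interacting chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orthogonality catastrophe caused by impurities of finite strength is determined, without bosonization or numerics, in the supersymmetric chain of repulsive spinless fermions. For every impurity made of finitely many additional sites, the overlap with the clean ground state either stays bounded away from zero or decays at least as fast as $L^{-1/12}$. For a class that includes every single additional site attached to the ring, the overlaps with the periodic and the cut chain obey an exact product rule at all sizes and couplings. Their exponents are then $(0,1/12)$ or $(1/12,0)$. A static penetrable barrier of any height is shown to be of the second kind. Exact overlaps in the equivalent XXZ chain identify $1/12$ as a backscattering part $1/16$ plus a forward-scattering part $1/48$.

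PACS numbers: 71.10.Pm, 72.15.Nj

A local scatterer rearranges a Fermi sea so thoroughly that the ground states with and without it become orthogonal in a large system [1]. Their overlap falls as $L^{-\alpha}$, and the same exponent governs the X-ray edge singularity. For free fermions, $\alpha$ is a continuous function of the potential.

Interactions in one dimension change this picture. Kane and Fisher (KF) [2] and, for spin chains, Eggert and Affleck [3] argued that at low energy a barrier either disappears or cuts the system. In the second case backscattering should contribute $1/16$ to $\alpha$, whatever the strength of the barrier [4]. Oreg and Finkel'stein obtained zero instead [5]. Qin, Fabrizio and Yu (QFY) [6] tested the two predictions on XXZ rings with a weak bond. They computed the overlaps $O_P\sim L^{-\alpha}$ and $O_O\sim L^{-\beta}$ of the impurity ground state with the periodic and open ground states. Their data extrapolate to $(\alpha,\beta)=(1/16,0)$ for repulsion and $(0,1/16)$ for attraction.

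Later work added forward scattering [7] and solved the bosonized model at Luttinger parameter $K=1/2$ [8]. On the lattice the evidence for a penetrable impurity remained numerical, and Ref. [9] found that umklapp corrections hide the asymptotic exponent at strong interaction. Exact lattice results concern complete cuts, for which conformal field theory also makes predictions [10]. Hagendorf and Liénardy obtained the overlap of an open XXZ chain with its two parts from supersymmetry [11,12], and Hagendorf and Parez extended it to a family of boundary fields [13]. Periodic geometries are considered in Ref. [14]. We know of no published derivation of the exponent for a penetrable impurity in a strongly interacting lattice model.

In this paper we give such a derivation for the supersymmetric fermion chain [15]. We prove that the exponent does not depend on the impurity strength. We also prove, for a large class of impurities, that it cannot take small nonzero values. The only inputs are the known ground-state counts and sum rules of the clean chains.

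Place spinless fermions on a graph $G$, and forbid two of them to occupy linked sites. Given real nonzero couplings $\lambda_j$, define on the allowed states $\partial=\sum_j\lambda_jc_j$ and

$$
H=\partial\partial^\dagger+\partial^\dagger\partial
=\sum_{\langle ij\rangle}\lambda_i\lambda_j\,\mathcal P(c_i^\dagger c_j+c_j^\dagger c_i)\mathcal P+\sum_j\lambda_j^2\prod_{i\sim j}(1-n_i).
\tag{1}
$$

Here $\mathcal P$ enforces the constraint, and $i\sim j$ means that $i$ and $j$ are linked. The clean chain has $\lambda_j=1$ and is a Luttinger liquid with $K=1/3$. Its zero-energy states are counted in Refs. [15,16]:

- A ring has exactly one for $L=3n+1$, with $n$ fermions, and exactly one for $L=3n+2$, with $n+1$ fermions. We call it $\phi_0$.
- An open chain has exactly one for $L=3k-1$ and for $L=3k$, with $k$ fermions. It has none for $L=3k+1$.

The clean model is the chain of QFY at their repulsive anisotropy [16]. Replace each fermion, together with the empty site after it, by a down spin, and every other empty site by an up spin. For the open chain, first append one empty site. Multiply each configuration by $(-1)^{\sum jn_j}$. All hopping amplitudes then equal $-1$, also on the two rings above, where $L$ plus the fermion number is odd. The potential in (1) counts down spins plus adjacent pairs of up spins. Hence $H=2H_s+\text{const}$, with

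$$
H_s=\sum_i\Big[-\tfrac12(S_i^+S_{i+1}^-+S_i^-S_{i+1}^+)+\tfrac12S_i^zS_{i+1}^z\Big]-\tfrac14(S_1^z+S_N^z),
\tag{2}
$$

where the last term is present only for the open chain. Thus $J_z/|J_{xy}|=1/2$. Both rings give $N=2n+1$ spins. The amplitudes of $\phi_0$ are those of the translation-invariant spin ground state, and the map multiplies the squared norm by $L/N$.

We now state the results. Ground states are normalized, $(x)_n=\Gamma(x+n)/\Gamma(x)$, and $c,C$ denote positive constants independent of $L$. An exponent always means that the overlap lies between two constant multiples of the corresponding power of $L$.

**(A)** *Take a clean ring with $L=3n+2$. Add a fixed finite set of sites with arbitrary nonzero couplings, linked in any fixed way to each other and to a fixed segment of the ring. Let $\Pi$ project on the zero-energy states of the new system, and put $O_P=\|\Pi\phi_0\|$. Then, for all large $L$,*

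$$
\text{either}\quad O_P\ge c\qquad\text{or}\qquad O_P\le CL^{-1/12}.
\tag{3}
$$

*Which alternative holds depends only on the links.*

*Suppose also that each added site is linked to at least one of $p\ge1$ ring sites $s,s+3,\dots,s+3(p-1)$. Let $\phi_{\rm cut}$ have these $p$ sites occupied and the remaining open chain of $L-3p$ sites in its ground state. Put $\phi=\Pi\phi_0/O_P$ and $O_O=|\langle\phi_{\rm cut}|\phi\rangle|$. Then, for all couplings,*

$$
O_PO_O=\Omega_p(L),\qquad
\Omega_p^2=\frac{2n+1}{3n+2}\Big(\frac{16}{27}\Big)^{p-1}\left[\frac{(1/2)_n}{(2/3)_n}\right]^2\frac{(5/3)_{2k}}{(3/2)_{2k}},
\tag{4}
$$

*where $k=n+1-p$. At large $L$,*

$$
\Omega_p^2\simeq\Big(\frac{16}{27}\Big)^{p-1}\frac{6^{1/6}\,\Gamma(2/3)}{2\sqrt\pi}\,L^{-1/6}.
$$

*Consequently $(\alpha,\beta)$ equals $(0,1/12)$ or $(1/12,0)$.*

The extra hypothesis holds for any single site attached to the ring. When the ground state is unique, it is $\phi$. For a site with coupling $\lambda$ linked to just one ring site, we shall show that the ground state is unique and that

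$$
\Omega_1(L)\le O_P\le\sqrt{1+\lambda^{-2}}\;\Omega_1(L).
\tag{5}
$$

An arbitrarily weak coupling therefore produces the full exponent.

The second result concerns a static barrier, with no added level, and includes the spectrum.

**(B)** *On a ring with $L=3n+1\ge7$, link site $0$ to site $3$ and set $\lambda_0=\lambda>0$. The ground state $\phi$ is unique. Let $\phi_{\rm cut}$ be the ground state of the open chain $1,\dots,L-1$, with site $0$ empty. The overlaps $O_P$ and $O_O$ of $\phi$ with $\phi_0$ and $\phi_{\rm cut}$ satisfy*

$$
O_O\ge\frac1{\sqrt{1+\lambda^2}},\qquad
\min(1,\lambda^{-1})\le\frac{O_PO_O}{\Omega'}\le\max(1,\lambda^{-1}),
\tag{6}
$$

*where*

$$
\Omega'^2=\frac{2n+1}{3n+1}\left[\frac{(4/3)_n}{(3/2)_n}\right]^2\frac{(5/2)_{2n}}{(7/3)_{2n}}.
\tag{7}
$$

*Hence $(\alpha,\beta)=(1/12,0)$ for every $\lambda$. At each fermion number, the ordered energy levels obey*

$$
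(1+\lambda)^{-4}E_j(0)\le E_j(\lambda)\le(1+\lambda)^4E_j(0),
\tag{8}
$$

*and the levels $E_j(0)<1$ are exactly those of the open chain. If the added link is omitted, then instead $O_P^2\ge\min(\lambda,\lambda^{-1})$.*

The proofs rest on a few facts. Call a state $z$ *closed* if $\partial z=0$ and *coclosed* if $\partial^\dagger z=0$. Write $z\sim z'$ if $z-z'=\partial\xi$ for some state $\xi$. Since $\partial^2=0$, the state space is the orthogonal sum of the zero-energy space and the ranges of $\partial$ and $\partial^\dagger$. For closed $z$, therefore, $\Pi z$ is the shortest vector equivalent to $z$, and

$$
\langle y|z\rangle=\langle y|\Pi|z\rangle\qquad\text{for every coclosed }y.
\tag{9}
$$

Deleting sites or adding links gives a subspace on which $\partial$ acts as before. Closedness and equivalence thus pass from the smaller state space to the larger. Finally, a configuration to which no fermion can be added is coclosed.

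We also need the following published properties of the spin ground states. They are normalized here so that the component $\downarrow\cdots\downarrow\uparrow\cdots\uparrow$ equals one. The alternating component is $\uparrow\downarrow\uparrow\downarrow\cdots$. The dimer sum is the scalar product with a product of pairs $\uparrow\downarrow+\downarrow\uparrow$, completed by one $\uparrow$ at either end when $N$ is odd.

| Chain | Squared norm | Alternating component | Dimer sum |
|---|---|---|---|
| Ring, $N=2n+1$ [17] | $A_{\rm HT}(2n+1)$ | $A_n$ | $A_{n+1}$ |
| Open, $N=2k$ [12] | $A_V(2k+1)N_8(2k+2)$ | $A_V(2k+1)$ | $N_8(2k+2)$ |
| Open, $N=2k+1$ [12] | $A_V(2k+3)N_8(2k+2)$ | $N_8(2k+2)$ | $A_V(2k+3)$ |

The first row refers to $n$ down spins; spin reversal gives the state with $n+1$. The integers are

$$
A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!},\qquad
A_{\rm HT}(2n+1)=\prod_{j=1}^n\frac43\left[\frac{j!\,(3j)!}{(2j)!^2}\right]^2,
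$$

$$
A_V(2k+1)=\prod_{j=1}^k\frac{(6j-2)!\,(2j-1)!}{2\,(4j-1)!\,(4j-2)!},\qquad
N_8(2k+2)=\prod_{j=1}^k\frac{(3j+1)(6j)!\,(2j)!}{(4j)!\,(4j+1)!}.
$$

For the ring, let $\mathcal A_n$ and $\mathcal D_n$ be the squared alternating component and the squared dimer sum, each divided by the squared norm. For the open chain these two ratios are reciprocal, and we call them $1/d_N$ and $d_N$. Taking ratios of successive terms gives, with $\gamma=27/16$,

$$
\mathcal A_n=\gamma^{-n}\left[\frac{(1/2)_n}{(2/3)_n}\right]^2,\qquad
\mathcal D_n=\gamma^{n}\left[\frac{(4/3)_n}{(3/2)_n}\right]^2,
$$

$$
d_{2k}=\gamma^k\frac{(5/3)_{2k}}{(3/2)_{2k}},\qquad
d_{2k+1}=\gamma^k\frac{(7/3)_{2k}}{(5/2)_{2k}}.
\tag{10}
$$

We first evaluate the overlaps for a complete cut. This step applies the method of Ref. [11] to known sum rules, and we claim no priority for it (see also Ref. [14]).

Let $L=3n+2$. Let $\mu$ be the configuration with the $p$ frozen sites of (A) occupied, together with sites $2,5,\dots,3k-1$ of the remaining open chain. No fermion can be added to it, so

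$$
\mu=\langle\phi_{\rm cut}|\mu\rangle\,\phi_{\rm cut}+\partial^\dagger\xi ,
$$

where $\xi$ has the same frozen sites. Since $\phi_0$ is closed,

$$
\langle\phi_0|\mu\rangle=\langle\phi_{\rm cut}|\mu\rangle\langle\phi_0|\phi_{\rm cut}\rangle .
$$

In spin language $\mu$ is alternating, both on the ring and on the open chain. Therefore

$$
|\langle\phi_0|\phi_{\rm cut}\rangle|^2=(N/L)\,\mathcal A_nd_{2k}=\Omega_p^2.
\tag{11}
$$

This also holds for $p=0$, where $\phi_{\rm cut}$ is the ground state of the open chain on all $L$ sites, because $\phi_0$ is closed in that chain.

For $L=3n+1$, use instead the dimer state $\delta=\prod_{i=1}^n(c^\dagger_{3i-1}-c^\dagger_{3i-2})|0\rangle$. It is closed in the open chain of $3n$ sites, so $\delta\sim\langle\phi_{\rm cut}|\delta\rangle\phi_{\rm cut}$. Pairing with $\phi_0$ gives

$$
|\langle\phi_0|\phi_{\rm cut}\rangle|^2=(N/L)\,\mathcal D_n/d_{2n+1}=\Omega'^2.
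\tag{12}
$$

The large-$L$ forms follow from $(x)_n/(y)_n\simeq n^{x-y}\,\Gamma(y)/\Gamma(x)$.

The product rule in (A) is now immediate. In $\phi_{\rm cut}$ every added site is blocked, so this state is coclosed in the system with the impurity. The state $\phi_0$ is closed there. Equations (9) and (11) give (4), and in particular $O_P\ge\Omega_p>0$.

We turn to the dichotomy (3). Divide the ring into a window $w_1,\dots,w_{3r}$, containing all sites linked to the impurity, and an outer chain $1,\dots,m$ with $m=L-3r$. Site $1$ is next to $w_{3r}$, and site $m$ is next to $w_1$.

Let $V$ be the state space of the window together with the added sites. Let $V_0\subset V$ be the subspace with $w_1$ and $w_{3r}$ empty. Neither depends on $L$. We write states as products of a factor in $V$ and an outer factor. When $\partial$ passes the first factor, it acquires that factor's fermion parity.

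The two window states

$$
x=\prod_{i=1}^r(c^\dagger_{w_{3i-1}}-c^\dagger_{w_{3i-2}})|0\rangle,\qquad
x'=\prod_{i=1}^r(c^\dagger_{w_{3i-1}}-c^\dagger_{w_{3i}})|0\rangle
$$

are closed. The first leaves $w_{3r}$ empty and the second leaves $w_1$ empty. Both have amplitude one on the configuration $w_2,w_5,\dots,w_{3r-1}$, which is coclosed in the clean window. That window has a single zero-energy state. Hence $x\not\sim0$ there, and $x-x'=\partial h$ for a state $h$ of the clean window with $r+1$ fermions.

Let $\psi$ be the ground state of the clean ring formed by the $m$ outer sites alone. Decompose it as

$$
\psi=\psi_0+c_1^\dagger\eta_1+c_m^\dagger\eta_m,\qquad \eta_1=c_1\psi,\quad\eta_m=c_m\psi,
$$

where $\psi_0$ has sites $1$ and $m$ empty. The states $\eta_1$ and $\eta_m$ are closed, and $\partial\psi_0=-\eta_1-\eta_m$. It follows that

$$
z=x(\psi_0+c_1^\dagger\eta_1)+x'c_m^\dagger\eta_m+(-1)^rh\eta_m
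\tag{13}
$$

is an allowed, closed state of the clean ring of $L$ sites, with $\|z\|\le C$. Since $z\sim\langle\phi_0|z\rangle\phi_0$,

$$
\|\Pi z\|=|\langle\phi_0|z\rangle|\,O_P .
\tag{14}
$$

There are two cases, according to whether $x$ belongs to $V_0+\partial V$. Rescaling states by $\prod\lambda_j^{n_j}$, with the product over the added sites, leaves $x$ and $V_0$ unchanged and conjugates $\partial$ to unit couplings. The case therefore depends only on the links.

Suppose first that $x\notin V_0+\partial V$. Choose $f\in V$, with $r$ fermions, orthogonal to $V_0+\partial V$ and with $\langle f|x\rangle=1$. Contracting the window factor with $f$ has three properties:

- It annihilates states with both $1$ and $m$ occupied, so its image lies in the state space of the $m$-site ring.
- It commutes with $\partial$ up to a sign.
- It sends $z$ to $\psi$.

Every vector equivalent to $z$ is thus mapped to one equivalent to $\psi$, of norm at least one. Hence $\|\Pi z\|\ge1/\|f\|$, and (14) gives $O_P\ge c$.

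The clean ring itself belongs to this case. Its $V_0$ is an open chain of $3r-2$ sites, in which every closed state is equivalent to zero. So $x\in V_0+\partial V$ would imply $x\sim0$. The bound just proved, applied to the clean ring, gives

$$
|\langle\phi_0|z\rangle|\ge c.
\tag{15}
$$

Suppose next that $x=t+\partial u$, with $t\in V_0$ and $u\in V$ containing $r$ and $r+1$ fermions respectively. Then $t$ is closed, and $x'=t+\partial u'$ with $u'=u-h$. Define

$$
F_1(\eta)=(x-t)c_1^\dagger\eta-(-1)^ru\eta,\qquad
F_m(\eta)=(x'-t)c_m^\dagger\eta-(-1)^ru'\eta .
$$

Using $\partial(u\psi_0)=(x-t)\psi_0+(-1)^ru(\eta_1+\eta_m)$, one finds

$$
z=t\psi+F_1(\eta_1)+F_m(\eta_m)+\partial(u\psi_0).
\tag{16}
$$

Regard $\eta\mapsto t\eta$ as a map on the open chain $1,\dots,m$. Likewise, $F_1$ acts on the chain $3,\dots,m-1$ and $F_m$ on the chain $2,\dots,m-2$. All three maps produce allowed states and are bounded uniformly in $L$. They also commute with $\partial$ up to a sign; for example, $\partial F_1(\eta)=-(-1)^rF_1(\partial\eta)$.

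We may therefore replace $\psi$, $\eta_1$ and $\eta_m$ in (16) by their projections on the ground states of these three open chains, without changing $\Pi z$. By (11), the projections have norms $\Omega_0(m)$, $\Omega_1(m)$ and $\Omega_1(m)$. Thus $\|\Pi z\|\le CL^{-1/12}$. With (14) and (15), this completes the proof of (A).

To prove (5), let the added site $a$ be linked only to $s$. For any closed $z$, the state $c_sz$ is closed in the open chain of $L-3$ sites. If $c_sz=\partial\xi$ in that chain, then $z'=z+\partial(c_s^\dagger\xi)$ has site $s$ empty. It follows that $z'=\partial(\lambda^{-1}c_a^\dagger z')\sim0$. The impurity system therefore has no more zero-energy states than the open chain, so $\phi$ is the only one.

Now write $\phi_{\rm cut}=c_s^\dagger\chi$. The state $z=(c_s^\dagger-\lambda^{-1}c_a^\dagger)\chi$ is closed, and (9) gives

$$
1=\langle\phi_{\rm cut}|z\rangle\le O_O\|z\|=O_O\sqrt{1+\lambda^{-2}}.
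$$

Together with (4) and $O_O\le1$, this is (5).

For (B), write $\partial_\lambda$ for the operator $\partial$ with $\lambda_0=\lambda$. Both neighbors of site $2$ are now linked to site $0$, so $c_2^\dagger c_0$ preserves the constraint. We use an operator form of the fold lemma for independence complexes [18]. Since $[\partial_\lambda,c_2^\dagger c_0]=c_0$,

$$
\partial_\lambda=T\partial_0T^{-1},\qquad T^{\pm1}=1\mp\lambda c_2^\dagger c_0 .
\tag{17}
$$

At $\lambda=0$ the Hamiltonian conserves $n_0$. For $n_0=0$ it is that of the open chain. For $n_0=1$ site $2$ is isolated, and $H\ge1$.

Similarity preserves the number of zero-energy states, so $\phi$ is unique and has $n$ fermions. The nonzero levels with a given fermion number are the squared nonzero singular values of $\partial_\lambda$ into and out of that sector. As $\|T^{\pm1}\|\le1+\lambda$, Eq. (17) changes each singular value by at most a factor $(1+\lambda)^2$. This proves (8).

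By (17), the state

$$
y=(T^{-1})^\dagger\phi_{\rm cut}=\phi_{\rm cut}+\lambda\mathcal Pc_0^\dagger c_2\phi_{\rm cut}
$$

is coclosed, and $\|y\|^2\le1+\lambda^2$. Equation (9) then gives $1=\langle y|\phi_{\rm cut}\rangle\le\|y\|O_O$, which is the first bound in (6).

For the second bound, put $\Lambda=\lambda^{n_0}$, so that $\partial_\lambda=\Lambda^{-1}\partial_1\Lambda$. Apply $\Lambda$ to the identity $\phi_{\rm cut}=\langle\phi|\phi_{\rm cut}\rangle\phi+\partial_\lambda\xi$, and pair with $\phi_0$. By (12),

$$
\Omega'=O_O\,|\langle\phi_0|\Lambda|\phi\rangle| .
\tag{18}
$$

A hop between $0$ and $3$ passes two empty sites. With the signs introduced above (2), it has the sign of three elementary hops, which is negative. All off-diagonal elements of $H$ are therefore nonpositive, and both $\phi$ and $\phi_0$ can be taken nonnegative. Hence $\langle\phi_0|\Lambda|\phi\rangle/O_P$ lies between $1$ and $\lambda$, and (6) follows.

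If the added link is omitted, $\Lambda\phi$ is closed and $\Lambda^{-1}\phi$ is coclosed for the clean ring. Equation (9) and positivity then give

$$
1=\langle\phi|\Lambda^{-1}|\phi_0\rangle\langle\phi_0|\Lambda|\phi\rangle\le\max(\lambda,\lambda^{-1})\,O_P^2 ,
$$

which completes (B).

The argument based on (17) also applies to an added site $a$ linked to $s-1$ and $s+1$, with $T=1-\lambda c_s^\dagger c_a$. It gives $O_P\ge(1+\lambda^2)^{-1/2}$. Both alternatives in (3) thus occur for a single added site.

It remains to relate $1/12$ to the value $1/16$. The impurities above break particle-hole symmetry, so forward scattering is present. We can separate it by comparing different cuts of the spin ring (2) with $N=2n+1$.

Cut this ring and freeze $|\kappa|$ spins at the cut, up for $\kappa>0$ and down for $\kappa<0$. Put the remaining spins in the ground state of the open chain. Let $\omega_\kappa$ be the overlap of this state with the ring ground state of the same magnetization. Then

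$$
\omega_1^2=\frac{\mathcal D_n}{d_{2n}},\qquad
\omega_0^2=\frac{\mathcal D_n}{d_{2n+1}},\qquad
\omega_{-1}^2=\mathcal A_nd_{2n},\qquad
\omega_{-2}^2=\mathcal A_nd_{2n-1}.
\tag{19}
$$

The middle two formulas are (12) and (11) with $p=1$, without the factor $N/L$. The first follows like (12), because $\delta$ is also closed in the open chain of $3n-1$ sites. The last follows like (11), with two frozen fermions at distance two. By (10), the four exponents are $1/4$, $1/12$, $1/12$ and $1/4$, that is,

$$
\alpha_\kappa=\frac1{16}+\frac1{12}\Big(\kappa+\frac12\Big)^2 .
\tag{20}
$$

Bosonization predicts $\alpha=\alpha_B+q^2/4K$, where $\alpha_B$ is the backscattering part and $q$ is the charge bound to the impurity [7]. Each frozen spin changes $q$ by $1/2$, so $q=q_0+\kappa/2$. The exact exponents (20) have this form, and they force

$$
q_0=\tfrac14,\qquad K=\tfrac34,\qquad\alpha_B=\tfrac1{16}.
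$$

The value $K=3/4$ is the Bethe ansatz value for the spin chain (2). With $\alpha_B=0$, the exponents would instead be $1/48$ and $3/16$. This interpretation is the only step that uses field theory.

In conclusion, the complementary pairs of exponents that QFY extrapolated from numerical data have an exact counterpart for penetrable impurities in a strongly interacting lattice model. The exponents are independent of the impurity strength, and in (A) the two overlaps obey an exact product rule at every size. For any cluster of added sites, an exponent strictly between $0$ and $1/12$ is impossible. This is the KF dichotomy expressed in terms of overlaps. We interpret the impurities with $\alpha=0$ as transmission resonances held in tune by supersymmetry.

The results are restricted to Hamiltonians of the form (1) and to the stated lengths. They do not cover the weak XXZ bond simulated by QFY or general anisotropy, and (8) controls the spectrum only up to constant factors.

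**References**

[1] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[2] C. L. Kane and M. P. A. Fisher, Phys. Rev. Lett. **68**, 1220 (1992).

[3] S. Eggert and I. Affleck, Phys. Rev. B **46**, 10866 (1992).

[4] A. O. Gogolin, Phys. Rev. Lett. **71**, 2995 (1993); N. V. Prokof'ev, Phys. Rev. B **49**, 2148 (1994); C. L. Kane, K. A. Matveev and L. I. Glazman, *ibid.* **49**, 2253 (1994); I. Affleck and A. W. W. Ludwig, J. Phys. A **27**, 5375 (1994).

[5] Y. Oreg and A. M. Finkel'stein, Phys. Rev. B **53**, 10928 (1996).

[6] S. Qin, M. Fabrizio and L. Yu, arXiv:cond-mat/9608024.

[7] S. Qin, M. Fabrizio, L. Yu, M. Oshikawa and I. Affleck, arXiv:cond-mat/9705269; A. M. Zagoskin and I. Affleck, J. Phys. A **30**, 5743 (1997).

[8] A. Furusaki, arXiv:cond-mat/9702195; A. Komnik, R. Egger and A. O. Gogolin, arXiv:cond-mat/9702238.

[9] D. M. Kennes, M. J. Schmidt, D. Hübscher and V. Meden, arXiv:1409.1671.

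[10] J. Dubail and J.-M. Stéphan, J. Stat. Mech. L03002 (2011).

[11] C. Hagendorf and J. Liénardy, arXiv:1612.02951.

[12] C. Hagendorf and J. Liénardy, arXiv:2008.03220, Sec. 2.2, at $x=1$.

[13] C. Hagendorf and G. Parez, arXiv:2111.15223.

[14] A. Morin-Duchesne, G. Parez and J. Liénardy, arXiv:2008.08952; J. Liénardy, Ph.D. thesis, UCLouvain (2020), as cited in Ref. [13].

[15] P. Fendley, K. Schoutens and J. de Boer, Phys. Rev. Lett. **90**, 120402 (2003).

[16] P. Fendley, B. Nienhuis and K. Schoutens, arXiv:cond-mat/0307338; X. Yang and P. Fendley, J. Phys. A **37**, 8937 (2004); L. Huijse and K. Schoutens, arXiv:0903.0784.

[17] For the alternating component and dimer sum: A. V. Razumov, Yu. G. Stroganov and P. Zinn-Justin, arXiv:0704.3542, Sec. 3.2. For the norm: P. Di Francesco, P. Zinn-Justin and J.-B. Zuber, arXiv:math-ph/0603009.

[18] A. Engström, Discrete Math. **309**, 3299 (2009). The splitting (16) was suggested by almost split triangles in representation theory; see D. Happel, *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras* (Cambridge University Press, 1988).
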